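# Sharp mismatch laws for the practical synchronization of hybrid nodes based on unstable dissipative systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The synchronization error is estimated for linearly coupled networks of mismatched unstable dissipative systems (UDS). Let $\delta$ be the mismatch and $c$ the coupling strength. Away from finitely many points of the state space, and up to a term exponentially small in $c$, the error is $O(\delta/c)$ when the nodes differ in their time scales. It is $O(\sqrt\delta/c)$ when every gain has its own tolerance. Both exponents are optimal, and the exceptional points cannot be removed. The estimate covers every bounded Filippov solution, including grazing ones, on every directed graph with a spanning tree. For the double-scroll network of Anzo-Hernández et al., boundedness is also proved.

## 1. Introduction

Piecewise linear oscillators are convenient chaotic circuits, because a few integrators and a comparator suffice to build them. Unstable dissipative systems form one such family [2]. Anzo-Hernández, García-Martínez, Campos-Cantón and Ontañón-García [1] coupled double-scroll UDS nodes and modelled component tolerance by multiplying each node equation by its own factor. They observed practical synchronization in simulations with ten nodes and in a circuit with four. They did not prove it or determine how the error depends on the tolerance.

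For smooth nodes, practical synchronization under strong coupling is well understood [3–5], and the extended master stability function predicts an error proportional to the mismatch [6]. Size-independent design conditions for heterogeneous linear nodes were given recently in [7].

For discontinuous nodes, the closest result is that of DeLellis, di Bernardo and Liuzza [8]. They treat the switching term as a bounded perturbation and obtain an error bound of order $1/c$. This bound contains the size of the switching term, so it does not tend to zero with the mismatch. Their hypotheses also ask that the remaining parts of the vector fields be contracting or common to all nodes, which fails in [1]. Coraggio, DeLellis and di Bernardo [9] obtain exact synchronization by adding a discontinuous coupling layer. Dieci and Elia [10] study identical Filippov nodes near a synchronous periodic orbit.

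The obstacle to a mismatch-dependent bound is grazing. Near a tangency with a switching plane, two nodes at distance $h$ can have opposite comparator outputs for a time of order $\sqrt h$. This square-root effect is familiar from Nordmark's work [11].

Here that obstacle is overcome with linear coupling and no transversality assumption. If $\varepsilon$ is the mixing time of the coupling, which is proportional to $1/c$, the error satisfies
$$E(t)\le C\varepsilon\big(\delta^{\nu}+e^{-\kappa r(t)/\varepsilon}\big).$$
The exponent is $\nu=1$ for the model of [1] and $\nu=1/2$ for independent tolerances. The function $r$ measures the distance from the mean state to one point on each switching plane. For identical nodes away from these points, the bound thus drops from order $1/c$ to exponentially small.

Sections 2 and 3 describe the nodes and the coupling. Section 4 states the results, and Section 5 proves the error estimate. Section 6 establishes boundedness and optimality for the double scroll. Section 7 discusses the scope of the results.

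## 2. Hybrid dynamical system

A node has state $X=(x,y,z)$ and obeys
$$\dot X=AX+Bu,\qquad A=\begin{pmatrix}0&1&0\\0&0&1\\-a_1&-a_2&-a_3\end{pmatrix},\quad B=\begin{pmatrix}0\\0\\1\end{pmatrix},\quad u\in b(x).\tag{1}$$
The switching law $b$ is piecewise constant, with a finite nonempty set of thresholds $d_k$. At a threshold, $b$ is the interval between its two one-sided values. Solutions are absolutely continuous and satisfy the inclusion almost everywhere [12]. Uniqueness is not assumed.

The points $(d_k,0,0)$ will be called *cusps*. The *double-scroll node* of [1] has $(a_1,a_2,a_3)=(2,1,1)$ and $b=\operatorname{sgn}$. Its only cusp is the origin.

## 3. Dynamical networks and synchronization

The three state variables are coupled through Laplacians $Q_1,Q_2,Q_3$ of weighted directed graphs on $N\ge2$ nodes, each containing a spanning tree. Thus $e^{-tQ_j}$ is a stochastic matrix converging to $\mathbf 1\pi_j$, where $\pi_j$ is a probability row vector with $\pi_jQ_j=0$.

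For $\psi\in\mathbb R^N$, write $[\psi]=\max_i\psi_i-\min_i\psi_i$. Let $T$ be the least time such that $[e^{-TQ_j}\psi]\le e^{-1}[\psi]$ for all $j$ and $\psi$. For coupling strength $c$, put
$$\varepsilon=T/c.$$
The graphs and their size enter the upper bounds only through $\varepsilon$.

**Definition 3.1.** The synchronization errors are $E_1=[x]$, $E_2=[y]$, $E_3=[z]$ and $E=E_1+E_2+E_3$. The mean state is $\bar X=(\bar x,\bar y,\bar z)=(\pi_1x,\pi_2y,\pi_3z)$. Its distance from the cusps is measured by
$$r=\max\Big\{\min_k|\bar x-d_k|^{1/3},\ |\bar y|^{1/2},\ |\bar z|\Big\}.$$

The Euclidean error of each node, as defined in [1], is at most $E$.

Two standard estimates will be used. If $\dot\psi=-cQ_j\psi+f$, variation of constants gives
$$[\psi(t)]\le e^{1-(t-t_a)/\varepsilon}[\psi(t_a)]+\int_{t_a}^te^{1-(t-t')/\varepsilon}[f(t')]\,dt'.\tag{2}$$
Next, let $V$ be the sum of $[\psi]$ over three such vectors, and suppose the sum of the corresponding $[f]$ is at most $C_0V+\Phi$, with $\Phi\ge0$. If $2eC_0\varepsilon\le1$, Gronwall's inequality gives
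$$V(t)\le e^{1-(t-t_a)/(2\varepsilon)}V(t_a)+\int_{t_a}^te^{1-(t-t')/(2\varepsilon)}\Phi(t')\,dt'.\tag{3}$$

## 4. Problem statement

Consider the network
$$\begin{aligned}
\dot x_i&=\alpha_{i1}y_i-c(Q_1x)_i,\\
\dot y_i&=\alpha_{i2}z_i-c(Q_2y)_i,\\
\dot z_i&=\alpha_{i3}u_i-\alpha_{i4}a_1x_i-\alpha_{i5}a_2y_i-\alpha_{i6}a_3z_i-c(Q_3z)_i,\qquad u_i\in b(x_i).
\end{aligned}\tag{4}$$
All gains lie in $[1/2,2]$, and the mismatch is $\delta=\max_{i,j}\alpha_{ij}-\min_{i,j}\alpha_{ij}$.

The network has *time-scale mismatch* if $\alpha_{ij}=\alpha_i$ for all $j$ and $Q_1=Q_2=Q_3=Q$. The network simulated in [1] is of this kind, with $\alpha_i\in[0.8,1.2)$ and $Q=\operatorname{diag}(\alpha_i)L$ for a graph Laplacian $L$. Put $\nu=1$ for time-scale mismatch and $\nu=1/2$ otherwise.

**Theorem 4.1 (error law).** For every $M>0$ there are $C,\kappa>0$, depending only on $M$, $A$ and $b$, with the following property. If $\varepsilon\le1$ and a solution of (4) satisfies $\max_i|X_i|\le M$ on $[t-1,t]$, then
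$$E_j(t)\le C\varepsilon\,\big(r(t)+\varepsilon\big)^{3-j}\Big(\delta^\nu+e^{-\kappa r(t)/\varepsilon}\Big),\qquad j=1,2,3.\tag{5}$$

In particular, for $0<\delta<1$,
$$E(t)=O(\varepsilon\delta^\nu)\qquad\text{whenever}\qquad r(t)\ge\kappa^{-1}\varepsilon\ln(1/\delta).$$
The excluded mean states fill a volume $O\big((\varepsilon\ln(1/\delta))^6\big)$. With no exclusion, (5) gives $E_j=O(\varepsilon\delta^\nu+\varepsilon^{4-j})$.

Boundedness is not automatic, since the matrix $A$ of a UDS is unstable and $b$ is bounded. The next result supplies it for the nodes of [1].

**Theorem 4.2 (double-scroll network).** For double-scroll nodes there is an explicit compact convex set $\mathcal K\supset[-0.2,0.2]^3$ with the following property. For every $E_0>0$ there are $\varepsilon_0,\delta_0,M>0$, independent of $N$ and the graphs, such that the following holds. Suppose $\varepsilon\le\varepsilon_0$, and suppose either that the network has time-scale mismatch or that $\delta\le\delta_0$. Then every solution with $\bar X(0)\in\mathcal K$ and $E(0)\le E_0$ satisfies $\max_i|X_i(t)|\le M$ for all $t\ge0$. Consequently (5) holds for all $t\ge1$.

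Time-scale mismatch need not be small here, so the whole $\pm20\%$ range of [1] is covered. Proposition 6.2 shows that both values of $\nu$ are optimal and that neither term in (5) can be deleted.

## 5. Estimate of the synchronization error

This section proves Theorem 4.1. Take the final time to be $0$ and write $r=r(0)$. Define the closed set of *contact times*
$$\mathcal C=\{t:\ \min_ix_i(t)\le d_k\le\max_ix_i(t)\text{ for some }k\}.$$
Outside $\mathcal C$, all $u_i$ agree and are locally constant. The proof finds a recent contact-free interval and then bounds the total duration of the contacts that follow it.

Let $f_1,f_2,f_3$ be the right-hand sides of (4) without the coupling terms. Then
$$[f_1]\le2E_2+\delta|\bar y|,\qquad[f_2]\le2E_3+\delta|\bar z|,\qquad[f_3]\le C(E+\delta+\mathbf 1_{\mathcal C}).\tag{6}$$
With $\bar\alpha_j=\sum_i\pi_{ji}\alpha_{ij}\in[1/2,2]$, the means satisfy
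$$|\dot{\bar x}-\bar\alpha_1\bar y|\le2E_2,\qquad|\dot{\bar y}-\bar\alpha_2\bar z|\le2E_3,\qquad|\dot{\bar z}|\le C.\tag{7}$$

Two parameters will be fixed: first a small $\theta$, then a large $\Lambda$. The constants $C$ in the intermediate estimates depend on neither.

### 5.1. A coarse bound and a rescaling

Put $\varrho(t)=r+\varepsilon+|t|$. Note that $e^{-1/(4\varepsilon)}\le C\varepsilon^3$ and
$$\int_{-\infty}^te^{-(t-t')/\varepsilon}\varrho(t')^l\,dt'\le C\varepsilon\varrho(t)^l,\qquad l=0,1,2.$$
Since $f_3$ is bounded, (2) gives $E_3\le C\varepsilon$ on $[-3/4,0]$. By (7), $|\bar z|\le C\varrho$ and $|\bar y|\le C\varrho^2$ there. Two further applications of (2) and (6) give $E_2\le C\varepsilon\varrho$ on $[-1/2,0]$ and $E_1\le C\varepsilon\varrho^2$ on $[-1/4,0]$.

This proves (5) when $r\le\Lambda\varepsilon$, after multiplying the final constant by $e^{\kappa\Lambda}$. Assume from now on that $r>\Lambda\varepsilon$.

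Let $d$ be a threshold nearest to $\bar x(0)$. Since $r\le C$, we may assume $\theta r\le1/4$. On $[-\theta r,0]$ every $x_i$ is within $C(\theta+\varepsilon)$ of $\bar x(0)$. For small $\theta$ and large $\Lambda$, only $d$ can therefore produce contacts.

Replace the variables and parameters by
$$t/r,\qquad(x_i-d)/r^3,\qquad y_i/r^2,\qquad z_i/r,\qquad cr,\qquad\varepsilon/r,$$
and keep their old names. The system retains the form (4), with coefficients $a_1r^3,a_2r^2,a_3r$ and an extra constant $-\alpha_{i4}a_1d$ in the third equation. All of these are bounded, and (6) and (7) remain valid.

In the new units $\varepsilon<1/\Lambda$, the threshold is $0$, and
$$\max\{|\bar x(0)|,|\bar y(0)|,|\bar z(0)|\}=1.$$
On $I=[-\theta,0]$ we have $E\le C\varepsilon$, and the means and their derivatives are bounded by $C$. It suffices to prove
$$E(0)\le C\varepsilon(\delta^\nu+e^{-\kappa/\varepsilon}).\tag{8}$$

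### 5.2. A contact-free interval

For small $\theta$ and $\varepsilon$, one of the following holds throughout $I$:

- (a) $|\bar x|\ge1/2$;
- (b) $|\bar y|\ge1/2$;
- (c) $|\bar z|\ge1/2$, so that $\dot{\bar y}$ has constant sign and $|\dot{\bar y}|\ge1/5$.

Let $P(t)=\bar x(0)+\bar\alpha_1\int_0^t\bar y$. By (7), $|P-\bar x|\le C\varepsilon$. At a contact time $|\bar x|\le E_1$, and hence $|P|\le C\varepsilon$.

In case (a) there are no contacts. In case (b), $|\dot P|\ge1/4$. In case (c), $\ddot P$ has constant sign and $|\ddot P|\ge1/10$. In every case, $\mathcal C\cap I$ is covered by at most two intervals of length $C\sqrt\varepsilon$.

For large $\Lambda$, the complement of these intervals in $I$ contains an interval of length $\theta/4$. Extend it to the right until the next contact or until time $0$. This gives a time $t_0$ such that $(t_0-\theta/4,t_0)\subset I$ is contact-free, and either $t_0\in\mathcal C$ or $t_0=0$.

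Define
$$t_1=t_0-\theta/8,\qquad h=\varepsilon\big(\delta+e^{-\theta/(64\varepsilon)}\big),\qquad
H=\begin{cases}h,&\nu=1,\\ \sqrt{\varepsilon h},&\nu=1/2.\end{cases}$$
Then $h\le CH$ and $H\le C\varepsilon$. For large $\Lambda$, also $e^{-\theta/(16\varepsilon)}\le h^2$. Let $\mu$ be the Lebesgue measure of $\mathcal C\cap[t_0,0]$, and write
$$m=H+\mu,\qquad s=\max\{t-t_0,0\}.$$

Applying (3) and (6) from time $t_0-\theta/4$ gives
$$E\le Ch\ \text{ on }[t_1,t_0],\qquad E\le Cm\ \text{ on }[t_0,0].\tag{9}$$
Applying (2) to $y$ from time $t_0$ then gives
$$E_2\le C(h+ms)\quad\text{on }[t_1,0].\tag{10}$$
It remains to show that $\mu\le CH$.

### 5.3. The spread across the switching plane

The key estimate is
$$E_1(t)\le C\big(H|\bar y(t)|+H^2+ms^2\big),\qquad t_0\le t\le0.\tag{11}$$
Its first-order term vanishes at a tangency, where $\bar y=0$.

*General mismatch.* Apply (2) to $x$ from time $t_1$. Use (6), (10) and $|\bar y(t')|\le|\bar y(t)|+C(t-t')$. The term $ms$ in (10) is present only after $t_0$, so
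$$E_1(t)\le C\big(e^{-\theta/(8\varepsilon)}+\varepsilon h+ms^2+\varepsilon\delta|\bar y(t)|+\varepsilon^2\delta\big).$$
Since $H^2=\varepsilon h$, this is (11).

*Time-scale mismatch.* Here the leading error is a time lag between the nodes, as in lag synchronization of smooth oscillators [13], and it can be subtracted. Write $\pi=\pi_j$ and $\bar\alpha=\pi\alpha$, and set
$$\tau=\int_0^\infty e^{-ctQ}(\alpha-\bar\alpha\mathbf 1)\,dt.$$
Then $cQ\tau=\alpha-\bar\alpha\mathbf 1$, $\pi\tau=0$ and $|\tau_i|\le[\tau]\le e\varepsilon\delta$.

Write the network as $\dot X_i=\alpha_iF_i-c(QX)_i$. Put $\bar F=\sum_i\pi_iF_i$ and
$$R_i=X_i-\bar X-\tau_i\bar F.$$
Up to a term independent of $i$, which does not affect $[\,\cdot\,]$,
$$\dot R_i=-c(QR)_i+G_i,\qquad G_i=\alpha_i(F_i-\bar F)-\tau_i\dot{\bar F}.\tag{12}$$
All three components of (12) hold on contact-free intervals. The first two also hold across contacts, because the first two components of $\bar F$ are the Lipschitz functions $\bar y$ and $\bar z$.

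On $(t_1,t_0)$ we have $F_i-\bar F=A(X_i-\bar X)$ and $\dot{\bar F}=A\dot{\bar X}=\bar\alpha A\bar F+O(E)$, where $A$ is the rescaled matrix. Therefore
$$G_i=\bar\alpha AR_i+O(\delta E).\tag{13}$$
By (3) and (9), each component of $R$ satisfies
$$[R^{(j)}(t_0-)]\le C\big(e^{-\theta/(16\varepsilon)}+\varepsilon\delta h\big)\le Ch^2.$$

After $t_0$, we have $G_i^{(2)}=O(E_3+\varepsilon\delta)=O(m)$. Hence $[R^{(2)}]\le C(h^2+ms)$ by (2). Also, by (7),
$$G_i^{(1)}=\bar\alpha R_i^{(2)}+O(\delta E_2+hE_3),$$
so $[G^{(1)}]\le C(h^2+\delta h+ms+hm)$. Another application of (2) gives
$$[R^{(1)}]\le C(h^2+ms^2+hms)\le C(h^2+ms^2),$$
where we used $2hs\le h^2+s^2$ and $m\le C$. Since $E_1\le[R^{(1)}]+[\tau]\,|\bar y|$, estimate (11) follows.

### 5.4. The duration of the contacts

If $t_0=0$, then $\mu=0$. Otherwise $t_0$ is a contact time, and case (b) or (c) holds. Define
$$W(s)=\int_0^1\bar y(t_0+\lambda s)\,d\lambda.$$
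For $t=t_0+s$, estimates (7) and (10) give
$$|\bar x(t)-\bar x(t_0)-\bar\alpha_1sW(s)|\le C(Hs+ms^2).$$
Both $|\bar y(t)|$ and $|\bar y(t_0)|$ are at most $|W(s)|+Cs$.

Suppose that $t$ is also a contact time. Then $|\bar x|\le E_1$ at both $t$ and $t_0$, and (11) yields
$$s|W(s)|\le C_1\big(H|W(s)|+Hs+H^2+ms^2\big).$$
Since $s\le\theta$, every such contact satisfies
$$s\le2C_1H\qquad\text{or}\qquad|W(s)|\le C(H+\theta m).\tag{14}$$

In case (b), $|W|\ge1/2$, so the second alternative is impossible for small $\theta$ and $\varepsilon$. In case (c), $W'(s)=\int_0^1\lambda\,\dot{\bar y}(t_0+\lambda s)\,d\lambda$ has constant sign and modulus at least $1/10$. The second alternative then holds on a set of measure at most $C(H+\theta m)$. In both cases,
$$\mu\le CH+C\theta(H+\mu).$$

Fix $\theta$ small enough that also $C\theta\le1/2$, and then fix $\Lambda$. We obtain $\mu\le CH$, and (9) gives $E(0)\le CH$. This is (8) with $\kappa=\theta/128$. Undoing the scaling proves Theorem 4.1. ∎

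## 6. Network of double-scroll nodes

Throughout this section $(a_1,a_2,a_3)=(2,1,1)$ and $b=\operatorname{sgn}$, in the original units. An analytic treatment of a different piecewise-smooth double scroll is given in [14].

### 6.1. A recurrent set for the isolated node

Let $\gamma\approx1.353210$ be the real root of $\gamma^3-\gamma^2+\gamma=2$. Put
$$\sigma=(\gamma-1)/2,\qquad\rho=2/\gamma,\qquad\omega=\sqrt{\rho-\sigma^2},\qquad k=2\gamma-1,$$
and introduce
$$v=y+\gamma x,\qquad p=z+\gamma y,\qquad q=kv-p,\qquad w=z-2\sigma y+\rho x.$$
Then $(q,p,w)$ are linear coordinates, and
$$\dot v=p,\qquad\dot p=2\sigma p-\rho v+u,\qquad\dot w=-\gamma w+u,\qquad q+w=(k\gamma+\rho)x.\tag{15}$$

When $u=1$, the point $Z=(q,p)$ spirals clockwise away from the focus $Z_f=(q_f,0)$, where $q_f=k\gamma/2$. Along this motion,
$$\dot q=(\gamma+\rho/k)p+(\rho/k)(q-q_f).\tag{16}$$

Consider the solution with $u\equiv1$ and initial values $v=1.23$, $q=0.74$, $w=-0.74$. In terms of $\phi=\omega t$, and with rounded coefficients, it is
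$$\begin{aligned}
q^*&=1.15457+e^{0.146826\phi}(2.26965\sin\phi-0.41457\cos\phi),\\
p^*&=e^{0.146826\phi}(1.35890\cos\phi-0.48046\sin\phi),\\
w^*&=0.73898-1.47898\,e^{-1.12503\phi}.
\end{aligned}$$
The following values of these elementary functions are accurate to $2\cdot10^{-4}$. Every comparison drawn from them has a margin above $2\cdot10^{-3}$.

| $\phi$ | $q^*$ | $p^*$ | $w^*$ |
|---|---|---|---|
| $-1.2$ | $-0.7451$ | $0.7883$ | |
| $-0.1$ | $0.5248$ | $1.3797$ | |
| $0$ | $0.74$ | $1.3589$ | $-0.74$ |
| $\phi_1=3.804$ | $-0.7141$ | $-1.3565$ | $0.7185$ |

The derivative
$$dq^*/d\phi\approx e^{0.146826\phi}(2.2088\cos\phi+0.7478\sin\phi)$$
is positive on $[-1.2,0]$. This arc is therefore a graph $p=g(q)$. The function $g$ is concave because the spiral turns clockwise, so $g>0.78$ by the table. Define
$$\Omega=\{|q|\le0.74,\ -g(-q)\le p\le g(q)\},\qquad\mathcal K=\{Z\in\Omega,\ |w|\le0.74\}.$$
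Both sets are compact, convex and symmetric about the origin. On $[-0.2,0.2]^3$ we have $|q|,|p|,|w|<0.74$, so $\mathcal K$ contains this cube.

Three facts about the reference orbit $Z^*=(q^*,p^*)$ are needed.

1. *The point $Z^*(\phi_1)$ lies in $\operatorname{int}\Omega$.* Indeed, concavity gives $g\ge p^*(0)>|p^*(\phi_1)|$ on $[0.53,0.74]$.
2. *The segment from $Z_f$ to $Z^*(\phi_1)$ meets the right side of $\Omega$ at a point $Y$ in its relative interior.* Indeed, $Y\approx(0.74,-0.301)$.
3. *We have $q^*+w^*>0$ on $(0,\phi_1]$.* The function $q^*$ increases on $[0,0.19]$ and exceeds $q_f$ on $[0.19,3.3]$, while $w^*>-0.74$ for $\phi>0$. On $[3.3,\phi_1]$ we have $dq^*/d\phi<-1$ and $dw^*/d\phi<1$, so the sum decreases to its positive final value.

**Lemma 6.1.** Every solution of the double-scroll node starting in $\mathcal K$ visits $\operatorname{int}\mathcal K$ at some positive time.

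*Proof.* Since $1/\gamma<0.74$, we have $|w|<0.74$ for $t>0$. It suffices to show that $Z$ visits $\operatorname{int}\Omega$. By (15), at positive times $q\ge0.74$ implies $x>0$, and $q\le-0.74$ implies $x<0$.

*The point $Z$ stays in $\Omega$ while it stays in the strip $|q|\le0.74$.* Let $D=p-g(q)$. For $u=1$, the derivative $\dot D$ is affine in $p$ and vanishes when $D=0$. Hence, for a bounded function $\beta$,
$$\dot D=\beta(q)D+(1+g'(q))(u-1).$$
Here $1+g'=kp^*/\dot q^*>0$. Thus $\dot D\le\beta D$, and the inequality $D\le0$ persists. The lower boundary is symmetric.

*Suppose $Z$ never leaves the strip.* It cannot touch $q=\pm0.74$ at a positive time. Near such a time it would follow a spiral whose focus is outside the strip, and that spiral either crosses the line or touches it from outside. It also cannot remain forever on one of the two curved boundaries, where $\dot v=p$ has fixed sign and modulus above $0.78$. So it visits $\operatorname{int}\Omega$.

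*Suppose $Z$ leaves the strip.* Each excursion lasts at least half a turn, because the corresponding half-plane contains the focus. There is therefore a first excursion. By symmetry, assume it starts at $Z_e=(0.74,p_e)\in\Omega$. There $\dot q\ge0$, so (16) gives $0<p_e\le p^*(0)$.

By linearity of (16), $\dot q\ge0$ in the sector at $Z_f$ between the rays through $Z_e$ and $Z^*(0)$. The solution thus reaches the second ray at $Z_f+\lambda(Z^*(0)-Z_f)$, with $0<\lambda\le1$. Measure $\phi$ from that moment. As long as $u=1$,
$$Z=Z_f+\lambda(Z^*(\phi)-Z_f),\qquad w\ge w^*(\phi).$$
By fact 3,
$$q+w\ge(1-\lambda)(q_f+w^*)+\lambda(q^*+w^*)>0\qquad(0<\phi\le\phi_1).$$
Hence no switching occurs up to $\phi_1$.

If $q<0.74$ at $\phi_1$, facts 1 and 2 and convexity place $Z$ in $\operatorname{int}\Omega$. Otherwise the motion continues with $u=1$ while $q\ge0.74$. One full turn after the exit, the expanding spiral would lie beyond $Z_e$ on its ray, where $q<0.74$. It must therefore enter the open strip earlier, through the segment $[Y,Z_e)$. This segment lies in the relative interior of the right side of $\Omega$, so $Z$ enters $\operatorname{int}\Omega$. ∎

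### 6.2. Boundedness of the network

The passage from the node to the network follows the idea of averaged, or blended, dynamics [4,5]. A compactness argument replaces smoothness.

*Proof of Theorem 4.2.* Let $\mathcal S$ be the set of network states with $\bar X\in\mathcal K$ and $E\le E_0$. Since the matrices $e^{-ctQ_j}$ are stochastic, solutions starting in $\mathcal S$ satisfy
$$\max_i|X_i(t)|\le Ce^{Ct},\tag{17}$$
with $C$ depending only on $E_0$.

We claim that there is an integer $n$ with the following property. If $\varepsilon\le1/n$, and the network has time-scale mismatch or $\delta\le1/n$, then every solution starting in $\mathcal S$ is again in $\mathcal S$ at some time in $[1/n,n]$.

Suppose not, and choose a counterexample for each $n$. The graphs and their sizes may vary with $n$. By (2) and (17), the errors $E$ are uniformly bounded on bounded intervals and tend to zero locally uniformly on $(0,\infty)$. The means satisfy
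$$\dot{\bar X}=\bar\alpha_3(A\bar X+B\hat u)+\mathcal R,\qquad\hat u=\bar\alpha_3^{-1}\sum_i\pi_{3i}\alpha_{i3}u_i\in[-1,1].$$
On bounded intervals, $\mathcal R=O(E)$ for time-scale mismatch and $\mathcal R=O(E+\delta)$ in general. Moreover, $\hat u=\operatorname{sgn}\bar x$ whenever $|\bar x|>E$.

Along a subsequence, $\bar\alpha_3$ converges, $\bar X$ converges locally uniformly, and $\hat u$ converges weak-\*. After a constant rescaling of time, the limit is a solution of the isolated node starting in $\mathcal K$. By Lemma 6.1, it lies in $\operatorname{int}\mathcal K$ at some time $t_*>0$. For large $n$ in the subsequence, the network is then in $\mathcal S$ at time $t_*\in[1/n,n]$, a contradiction.

Iterating the claim and using (17) proves the theorem, with $\varepsilon_0=\delta_0=1/n$ and $M=Ce^{Cn}$. ∎

### 6.3. Optimality

**Proposition 6.2.** For double-scroll nodes the following hold.

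1. Let $Q_j=\operatorname{diag}(\alpha_i)L$ with time-scale mismatch. Suppose $L\psi=\lambda\psi$ for some $\lambda>0$ and $\psi\in\{\pm1\}^N$. Then there is an equilibrium with $E_j\asymp\varepsilon^{4-j}$ as $c\to\infty$, even when $\delta=0$.
2. For every fixed network with time-scale mismatch $\delta>0$, there are solutions, uniformly bounded on $[t-1,t]$, with $r(t)$ bounded below and $E(t)\asymp\varepsilon\delta$ as $c\to\infty$.
3. For all sufficiently small $\varepsilon,\delta>0$, there are a two-node network (4) and a solution, uniformly bounded on $[t-1,t]$, with $r(t)\ge1/2$ and $E_3(t)\ge\varepsilon\sqrt\delta$.

Part 1 applies to all four graphs of [1], with $\psi_i=(-1)^i$.

*Proof.* (1) Substitution shows that
$$X_i=\psi_i\,\frac{(1,\ c\lambda,\ c^2\lambda^2)}{c^3\lambda^3+c^2\lambda^2+c\lambda+2}$$
is an equilibrium. The vector $\psi$ takes both signs because $\lambda>0$.

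(2) Start all nodes at a common point close to, but different from, the equilibrium $(1/2,0,0)$. For one unit of time there are no contacts, and for large $c$ both $r$ and $|\bar F|$ stay bounded below. Apply (3) first to $E$, and then, on the second half of the interval, to (12) and (13). This gives
$$X_i-\bar X=\tau_i\bar F+O\big(\varepsilon^2\delta^2+e^{-1/(4\varepsilon)}\big).$$
Finally, $\delta=[cQ\tau]\le2c\|Q\|_\infty[\tau]$, so $[\tau]\asymp\varepsilon\delta$.

(3) Join two nodes by one undirected edge of unit weight, so that $\varepsilon=1/(2c)$. Take $\alpha_{12}=1+\delta/2$, $\alpha_{22}=1-\delta/2$, and all other gains equal to $1$. The half-difference $(\xi,\eta,\zeta)=(X_1-X_2)/2$ obeys
$$\dot\xi=\eta-\frac\xi\varepsilon,\qquad\dot\eta=\zeta+\frac\delta2\bar z-\frac\eta\varepsilon,\qquad\dot\zeta=\frac{u_1-u_2}2-2\xi-\eta-\zeta-\frac\zeta\varepsilon.\tag{18}$$
The mean obeys $\dot{\bar X}=A\bar X+B(u_1+u_2)/2$, with an additional term $\delta\zeta/2$ in $\dot{\bar y}$. Put $H=\varepsilon\sqrt{\delta/2}$ and $z_0=1/\gamma$. All limits below are taken as $(\varepsilon,\delta)\to0$.

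First freeze $u_1=u_2=1$ on $[-2,1]$, with zero difference at time $-2$. The affine map from $\bar X(-2)$ to $\bar X(0)$ converges to an invertible one. We may therefore choose bounded initial data with $\bar X(0)=(0,0,z_0)$.

Then $\bar x$ converges in $C^2$ to the function $x^0$ given by
$$x^0(0)=0,\qquad\dot x^0=(z_0/\omega)e^{\sigma t}\sin\omega t.$$
Since $2\omega<\pi$ and $\bar x(0)=\dot{\bar x}(0)=0$, we get $\bar x\ge t^2/C$ on $[-2,1]$. By (18), $\eta=O(\varepsilon\delta)$ and $\xi,\zeta=O(H^2)$. Solving its first two equations gives $\xi=H^2(z_0+o(1))$ for $t=O(H)$.

Both $x_i=\bar x\pm\xi$ are thus positive up to time $-C_2H$, for some constant $C_2\ge1$. Until then the frozen solution is a true solution. On $|t|\le C_2H$, any true continuation differs from it by $O(H)$ in $z$, by $O(H^2)$ in $y$ and by $O(H^3)$ in $x$. Hence
$$x_{1,2}=z_0(t^2/2\pm H^2)+o(H^2)\qquad(|t|\le H).$$
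On this interval $u_1=1$ and $u_2=-1$. Since $H/\varepsilon\to0$, the last equation of (18) gives
$$\zeta(H)-e^{-2H/\varepsilon}\zeta(-H)=2H(1+o(1)).$$
At one of the times $\pm H$, therefore, $E_3=2|\zeta|\ge2H(1-o(1))\ge\varepsilon\sqrt\delta$. At both times $r\to z_0>1/2$. ∎

In part 3, $\varepsilon$ can be taken so small that the exponential term in (5) is below $\delta$. No exponent larger than $1/2$ is therefore possible for general mismatch.

## 7. Concluding remarks

The practical synchronization observed in [1] has been proved for sufficiently strong coupling, for any number of nodes and any graph with a spanning tree. Its optimal dependence on the mismatch has also been determined. The discontinuity can force an error of order $1/c$ between identical nodes, but only near the cusps. The single-factor tolerance model of [1] turns out to be special: it gives an error linear in $\delta$, whereas one independently mismatched gain can produce an error of order $\sqrt\delta/c$ at grazing.

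The constants have not been evaluated, so the particular coupling values used in [1] are not certified. The results assume common thresholds and coupling in all three variables. They do not say how often a typical orbit approaches a cusp.
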